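\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Av}{\operatorname{Av}_\theta}
\newcommand{\dis}{\operatorname{dis}}

\title{A short proof of continuity and smoothing for measure valued
solutions of the Boltzmann equation with Maxwellian molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cho, Morimoto, Wang and Yang proved that the solution of the homogeneous
non-cutoff Boltzmann equation for Maxwellian molecules has a density in
$C((0,\infty);L^1_p\cap H^\infty)$ whenever the initial probability measure
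has a finite moment of order $p\ge2$ and is not a Dirac mass. We give a short
proof that assumes no earlier result on the equation. One Taylor estimate
controls the moments, a maximum principle for the modulus of the
characteristic function gives the smoothing, and Scheff\'e's lemma gives the
continuity in $L^1_p$. The maximum principle also yields Gevrey regularity.
Their Fourier characterization of moments and their Lipschitz estimates in
time are recovered as well.
\end{abstract}

\section{Introduction}

For Maxwellian molecules, the spatially homogeneous Boltzmann equation is
\begin{equation}\label{bol}
\partial_tf(t,v)=\int_{\RR^3}\int_{\mathbb S^2}b(\cos\theta)
\{f(t,v')f(t,v_*')-f(t,v)f(t,v_*)\}\,d\sigma\,dv_* .
\end{equation}
Here $\theta\in(0,\pi/2]$ is the angle between $\sigma$ and $v-v_*$, and
\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad
v_*'=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma .
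\]
Put $s_\theta=\sin(\theta/2)$ and
$d\mu(\theta)=2\pi b(\cos\theta)\sin\theta\,d\theta$. The cross section
$b\ge0$ is always assumed to satisfy
\begin{equation}\label{int}
\int s_\theta^{\alpha_0}\,d\mu<\infty\quad\text{for some }\alpha_0\in(0,2),
\end{equation}
so that $\Lambda=\int s_\theta^2\,d\mu$ is finite. For the smoothing effect
it is also required to be singular:
\begin{equation}\label{sing}
\lim_{\theta\to0+}\theta^{2+\nu}b(\cos\theta)=K
\quad\text{for some }\nu\in(0,2),\ K>0 .
\end{equation}

Let $P_p(\RR^d)$ consist of the probability measures with a finite moment of
order $p$, normalized to have mean zero if $p\ge1$. With
$\la v\ra=(1+|v|^2)^{1/2}$, convergence $F_n\to F$ in $P_p$ means that
\begin{equation}\label{conv}
\int\psi\,dF_n\to\int\psi\,dF\quad
\text{for every continuous $\psi$ with }|\psi(v)|\lesssim\la v\ra^p .
\end{equation}
Write $\Av$ for the mean over the circle of those $\sigma$ that make the
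angle $\theta$ with $v-v_*$, and set
\[
L_\theta\psi(v,v_*)=\tfrac12\Av\{\psi(v')+\psi(v_*')-\psi(v)-\psi(v_*)\},
\qquad L\psi=\int L_\theta\psi\,d\mu .
\]
As usual (cf.\ \cite{LM,MWY3}), a \emph{measure valued solution} of
\eqref{bol} with initial datum $F_0$ is a weakly continuous family
$(F_t)_{t\ge0}$ of probability measures, with energy $\int|v|^2dF_t$ locally
bounded in $t$, such that for all $\psi\in C_b^2(\RR^3)$
\begin{equation}\label{weak}
\int\psi\,dF_t=\int\psi\,dF_0
+\int_0^t\iint L\psi(v,v_*)\,dF_\tau(v)\,dF_\tau(v_*)\,d\tau .
\end{equation}

Existence and uniqueness for finite energy go back to Tanaka \cite{Ta}.
Toscani and Villani \cite{TV} proved uniqueness by means of the
characteristic function $\vp(\xi)=\hat F(\xi)=\int e^{-iv\cdot\xi}dF(v)$ and
the case $\beta=2$ of the norm
\[
\|u\|_\beta=\sup_{\xi\ne0}|\xi|^{-\beta}|u(\xi)| .
\]
Cannone and Karch \cite{CK} and Morimoto \cite{Mo} used $\beta<2$ to reach
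solutions of infinite energy. These norms do not detect moments exactly, which
led to the integral norms of \cite{MWY1,MWY2,Cho}. The version due to Cho,
Morimoto, Wang and Yang \cite{CMWY} is the following. Let $k\ge1$ be an
integer, $\alpha\in[0,2)$, $k+\alpha>1$, and put $p=2k-2+\alpha\in(0,2k)$.
Define
\[
\Delta^ku(\xi)=4^{-k}\sum_{j=-k}^k(-1)^j\binom{2k}{k+j}u(j\xi),\qquad
\|u\|_{\cM_k^\alpha}=\int_{\RR^d}\frac{|\Delta^ku(\xi)|}{|\xi|^{d+p}}\,d\xi .
\]
Let $\cM_k^\alpha$ be the set of characteristic functions with
$\|\vp\|_{\cM_k^\alpha}<\infty$ and, if $p\ge1$, $\nabla\vp(0)=0$. For
$0<\beta<\min\{p,2\}$ put
$\dis(\vp,\tilde\vp)=\|\vp-\tilde\vp\|_{\cM_k^\alpha}+\|\vp-\tilde\vp\|_\beta$.

The purpose of this paper is to give simpler proofs of the three theorems of
\cite{CMWY}, which we number as they are numbered there.

\begin{theo}\label{th-char}
The Fourier transform maps $P_p(\RR^d)$ onto $\cM_k^\alpha$. The metric space
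$(\cM_k^\alpha,\dis)$ is complete, and $\dis(\hat F_n,\hat F)\to0$ implies
\eqref{conv}.
\end{theo}

\begin{rema}
The condition $\nabla\vp(0)=0$ is not written in \cite{CMWY}. It is needed to
match the normalization of $P_p$, as $\vp(\xi)=e^{-i\xi_1}$ shows.
\end{rema}

The main theorem is the next one. Only the bound \eqref{gevrey} is an addition
to the statement in \cite{CMWY}.

\begin{theo}\label{th-main}
Assume \eqref{int}, let $p\ge2$ and let $F_0\in P_p(\RR^3)$. Then \eqref{bol}
has exactly one measure valued solution with initial datum $F_0$. It lies in
$C([0,\infty);P_p(\RR^3))$ and conserves momentum and energy.

If moreover \eqref{sing} holds and $F_0$ is not a Dirac mass, then
$dF_t=f(t,v)\,dv$ for $t>0$, with
\[
f\in C\big((0,\infty);L^1_p(\RR^3)\cap H^\infty(\RR^3)\big),
\qquad L^1_p=L^1(\la v\ra^pdv).
\]
Furthermore, for any $0<t_0<T$ there is $c>0$ such that
\begin{equation}\label{gevrey}
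|\hat F_t(\xi)|\le2e^{-c(t-t_0)|\xi|^\nu}\qquad(t_0\le t\le T,\ \xi\in\RR^3).
\end{equation}
\end{theo}

In Fourier variables the problem takes Bobylev's form \cite{Bo}
\begin{equation}\label{fourier}
\partial_t\vp=\int B_\theta\vp\,d\mu,\quad\vp(0)=\vp_0,\qquad
B_\theta\vp(\xi)=\Av\{\vp(\xi^+)\vp(\xi^-)-\vp(\xi)\},
\end{equation}
where $\xi^\pm=(\xi\pm|\xi|\sigma)/2$ and $\theta$ is now the angle between
$\sigma$ and $\xi$. Thus $|\xi^-|=|\xi|s_\theta$ and
$|\xi^+|=|\xi|\cos(\theta/2)$. A \emph{classical solution} is a family of
characteristic functions, continuous in $(t,\xi)$ and $C^1$ in $t$, that
satisfies \eqref{fourier}.

\begin{theo}\label{th-fourier}
Assume \eqref{int}, and let $k\ge2$, $\alpha\in[0,2)$, $\beta\in(\alpha_0,2)$
and $\vp_0\in\cM_k^\alpha$. Then \eqref{fourier} has exactly one classical
solution $\vp(t)=\hat F_t$ in $C([0,\infty);\cM_k^\alpha)$. For
$0\le t'<t\le T$,
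\begin{align}
\|\vp(t)-\vp(t')\|_\beta
&\le C(t-t')\,e^{\lambda_\beta T}\|1-\vp_0\|_\beta,\label{lip1}\\
\|\vp(t)-\vp(t')\|_{\cM_k^\alpha}
&\le C(t-t')\sup_{\tau\le T}\int|v|^p\,dF_\tau,\label{lip2}
\end{align}
where $\lambda_\beta=\int\{\cos^\beta(\theta/2)+\sin^\beta(\theta/2)-1\}\,d\mu$
and $C$ depends only on $b$, $\alpha_0$ and $p$.
\end{theo}

\begin{rema}
In \cite{CMWY}, \eqref{lip1} is printed with $C=1$ and without the factor
$2\pi$ contained in $\mu$. We follow \cite[Theorem 1.8]{MWY2}, where both
appear. A constant depending on $b$ cannot be avoided: multiplying $b$ by $N$
and dividing all times by $N$ preserves the left side and divides the right
side by $N$.
\end{rema}

The proof of Theorem \ref{th-main} in \cite{CMWY} imports three results from
\cite{MWY2}: well-posedness in an integral norm, propagation of moments by a
Povzner inequality, and smoothing. The last goes back to Morimoto and Yang
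\cite{MY}, who combine a weighted $L^2$ estimate, a microlocal coercivity
estimate with a separate analysis of data carried by a line, and an entropy
bound for later times. To these \cite{CMWY} adds \eqref{lip2}, proved by
splitting the collision integral and expanding trigonometric powers.

We need none of these results. The $p$th moment is continuous in time by the
weak form itself. Smoothing follows by examining the first point where $|\vp|$
touches the right side of \eqref{gevrey}, and Scheff\'e's lemma then gives
continuity in $L^1_p$. Theorem \ref{th-main} thus uses only Lemmas \ref{fatou}
and \ref{taylor}, Proposition \ref{exist} and Section \ref{s4}. It does not
depend on the other two theorems.

Several ingredients are known, and we reprove them for completeness. The
identity \eqref{identity} is the one behind \cite[Proposition 2.1]{CMWY}. Lemma
\ref{taylor} is a standard estimate; see \cite{Vi} and \cite[(1.8)]{LM}. The
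Gronwall argument in Section \ref{s3} is that of \cite{TV,CK}, and
\eqref{morimoto} is essentially \cite[Lemma 2.2]{Mo}. The closest predecessor
of Section \ref{s4} is \cite{MY}. It bounds the same quantity \eqref{coercive}
from below, and it uses that $|\vp|$ initially decreases at suitable points
where it equals $1$. Pointwise Fourier estimates were used for smoothing in
Kac's equation in \cite{De}, and for the propagation of regularity in
\cite{CGT,DFT}. Contact arguments in the velocity variable appear in \cite{Si}.

We have not found the barrier argument for \eqref{gevrey} in the literature.
Gevrey smoothing was proved by Barbaroux, Hundertmark, Ried and Vugalter
\cite{BHRV} with $L^2$ methods. They reach the exponent $\nu$ under finite
energy and entropy when $\nu\le2\log_2(9/5)$, and assume further moments for
larger $\nu$. Here finite energy suffices for every $\nu\in(0,2)$.

\section{Characterization of $P_p(\RR^d)$}\label{s2}

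\begin{lemm}\label{fatou}
Let $F_n\to F$ weakly and let $W\ge0$ be continuous. Then
$\int W dF\le\liminf\int W dF_n$. If $\int W dF_n\to\int W dF<\infty$, then
$\int\psi\,dF_n\to\int\psi\,dF$ for every continuous $\psi$ with
$|\psi|\le CW$.
\end{lemm}

\begin{proof}
Test with $\min\{W,R\}$ and let $R\to\infty$ to get the first claim. For real
$\psi$, apply it to $CW+\psi$ and $CW-\psi$ to get the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-char}]
By the binomial formula,
$\Delta^k\hat F(\xi)=\int\sin^{2k}(v\cdot\xi/2)\,dF(v)$. Tonelli's theorem, a
rotation and a dilation give
\begin{equation}\label{identity}
\|\hat F\|_{\cM_k^\alpha}=c_0\int|v|^p\,dF,\qquad
c_0=\int_{\RR^d}\frac{\sin^{2k}(\xi_1/2)}{|\xi|^{d+p}}\,d\xi ,
\end{equation}
and $0<c_0<\infty$ because $0<p<2k$. This proves the first assertion. The
distance is finite, since $\|1-\hat F\|_\beta\lesssim\int|v|^\beta dF$ on
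$P_p$. Indeed, $|e^{-ix}-1|\lesssim|x|^\beta$ if $\beta\le1$, and
$|e^{-ix}-1+ix|\lesssim|x|^\beta$ if $1<\beta\le2$.

A Cauchy sequence $\hat F_n$ converges locally uniformly. By L\'evy's
continuity theorem its limit is a characteristic function $\hat F$, and
$F_n\to F$ weakly. Letting $l\to\infty$ in $\dis(\hat F_n,\hat F_l)$ and using
Fatou's lemma, we get $\dis(\hat F_n,\hat F)\to0$. Hence
$\int|v|^pdF_n\to\int|v|^pdF<\infty$ by \eqref{identity}, and Lemma
\ref{fatou} with $W=1+|v|^p$ gives \eqref{conv}. In particular $F$ has mean
zero if $p\ge1$. This proves the other two assertions.
\end{proof}

\section{Proof of Theorem \ref{th-fourier}}\label{s3}

From now on $d=3$ and $p\ge2$. We write $r=(|v|^2+|v_*|^2)^{1/2}$ and denote
by $|D^2\psi|$ the norm of the Hessian as a bilinear form.

\begin{lemm}\label{taylor}
For $\psi\in C^2(\RR^3)$,
\[
|L_\theta\psi(v,v_*)|\le s_\theta^2\,|v-v_*|^2\sup_{|w|\le r}|D^2\psi(w)| .
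\]
\end{lemm}

\begin{proof}
Let $M$ be the supremum, and write $v=h+\rho e$, $v_*=h-\rho e$ with $|e|=1$,
$\rho\ge0$. Then $|h|+\rho\le r$. On the unit ball, the function
$g(x)=\psi(h+\rho x)+\psi(h-\rho x)$ satisfies $|D^2g|\le2\rho^2M$ and
$\nabla g(0)=0$, so $|e\cdot\nabla g(e)|\le2\rho^2M$. Since
$\Av(\sigma-e)=-2s_\theta^2e$ and $|\sigma-e|=2s_\theta$, Taylor's formula at
$e$ gives
\[
2|L_\theta\psi|=|\Av\{g(\sigma)-g(e)\}|
\le\big(2s_\theta^2+\tfrac12\cdot4s_\theta^2\big)\,2\rho^2M
=2s_\theta^2|v-v_*|^2M.\qedhere
\]
\end{proof}

By dominated convergence, $L\psi$ is therefore continuous. Combining the lemma
with $|L_\theta\psi|\le2\sup|\psi|$ and $\min\{1,x^2\}\le x^{\alpha_0}$, we
also obtain
\begin{align}
|L\psi|&\le C_\psi|v-v_*|^{\alpha_0}
&&\text{if }\psi\in C^2_b,\label{Lb}\\
|L\psi|&\le C_p\Lambda\,(\la v\ra^p+\la v_*\ra^p)
&&\text{if }|D^2\psi(w)|\le\la w\ra^{p-2}.\label{Lp}
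\end{align}

Next take $\psi=e_\xi$, where $e_\xi(v)=e^{-iv\cdot\xi}$. The reflection that
exchanges the directions of $v-v_*$ and $\xi$ carries one circle of averaging
to the other. It turns $v'\cdot\xi$ into $v\cdot\xi^++v_*\cdot\xi^-$, and
$v_*'\cdot\xi$ into $v\cdot\xi^-+v_*\cdot\xi^+$. This is Bobylev's identity
$B_\theta\hat F(\xi)=\iint L_\theta e_\xi\,dF\,dF$. By Lemma \ref{taylor},
\begin{equation}\label{B}
|B_\theta\hat F(\xi)|
\le\iint\min\{2,s_\theta^2|\xi|^2|v-v_*|^2\}\,dF\,dF
\le2s_\theta^2|\xi|^2\int|v|^2dF .
\end{equation}
Hence the Fourier transform of a measure valued solution is a classical
solution of \eqref{fourier}.

We shall use Gronwall's lemma in the following form. If
$m,\lambda,\varepsilon\ge0$ and $\|u(t)\|_\beta$ is locally bounded, then
\begin{equation}\label{gronwall}
|\partial_tu+mu|\le\{(m+\lambda)\|u(t)\|_\beta+\varepsilon\}|\xi|^\beta
\quad\Longrightarrow\quad
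\|u(t)\|_\beta\le e^{\lambda t}(\|u(0)\|_\beta+\varepsilon t).
\end{equation}
To see this, integrate $\partial_t(e^{mt}u)$, divide by $|\xi|^\beta$, and
apply the usual lemma to $e^{mt}\|u(t)\|_\beta$.

\begin{prop}\label{exist}
For $F_0\in P_p$ there is a measure valued solution with
\begin{equation}\label{moment}
\int\la v\ra^pdF_t\le e^{Ct}\int\la v\ra^pdF_0 .
\end{equation}
Its Fourier transform is the only classical solution of \eqref{fourier} with
$\vp_0=\hat F_0$ and locally bounded energy. In particular the measure valued
solution is unique.
\end{prop}

\begin{proof}
\emph{Cutoff.} Let $\mu_n$ be the restriction of $\mu$ to $\{\theta>1/n\}$,
let $m_n$ be its mass, and let $L_n=\int L_\theta\,d\mu_n$. Define the gain
term by
\[
\int\psi\,dQ_n(F,G)=\iiint\Av\psi(v')\,d\mu_n\,dF(v)\,dG(v_*).
\]
Since $\la v'\ra\le\la v\ra\la v_*\ra$, this is a bounded, positivity
preserving bilinear map on the Banach space of signed measures with norm
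$\int\la v\ra^pd|F|$. Picard iteration therefore gives a nonnegative local
solution of
\[
F^n_t=e^{-m_nt}F_0+\int_0^te^{-m_n(t-\tau)}Q_n(F^n_\tau,F^n_\tau)\,d\tau .
\]
Its mass solves $y'=m_n(y^2-y)$, so it stays equal to $1$. By symmetry in $v$
and $v_*$, \eqref{weak} holds with $L_n$ for all continuous
$|\psi|\lesssim\la v\ra^p$. Taking $\psi=\la v\ra^p$ and using \eqref{Lp} for
$L_n$, we get \eqref{moment} for $F_t^n$ with $C$ independent of $n$. So
$F^n_t$ exists for all time. Put $\vp_n(t)=\hat F_t^n$.

\emph{Comparison.} Let $\tilde\vp$ be either $\vp_l$ with $l\ge n$, or any
classical solution with datum $\hat F_0$ and locally bounded energy. Let $E$
bound on $[0,T]$ the energies of $\tilde\vp$ and of all the approximations.
Put $u=\tilde\vp-\vp_n$ and
$\varepsilon_n=2E\int_{\theta\le1/n}s_\theta^2\,d\mu$. By \eqref{B},
$\|u(t)\|_2\le4\Lambda Et$ and
\[
|\partial_tu+m_nu|
\le\int\Av\{|u(\xi^+)|+|u(\xi^-)|\}\,d\mu_n+\varepsilon_n|\xi|^2
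\le(m_n\|u\|_2+\varepsilon_n)|\xi|^2 ,
\]
because $|\xi^+|^2+|\xi^-|^2=|\xi|^2$. Then \eqref{gronwall} gives
$\|u(t)\|_2\le\varepsilon_nT\to0$. Hence $\vp_n$ converges locally uniformly
in $(t,\xi)$, and every solution in the stated class equals the limit.

\emph{The limit.} By L\'evy's theorem the limit is $\hat F_t$ for a weakly
continuous family of probability measures, and $F^n_t\to F_t$ weakly. Lemma
\ref{fatou} gives \eqref{moment}. Let $\psi\in C_b^2$. By Lemma \ref{taylor},
replacing $L_n\psi$ by $L\psi$ in the weak form for $F^n_t$ costs
$O(\varepsilon_n)$. The function $L\psi$ is continuous. By \eqref{Lb} and
$\alpha_0<2$, it is uniformly integrable with respect to the measures
$F^n_\tau\otimes F^n_\tau$, $\tau\le T$. So \eqref{weak} passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-fourier}]
Take the solution of Proposition \ref{exist}. By \eqref{B},
$\vp(t,\xi)-\vp_0(\xi)=O(|\xi|^2)$, so $F_t$ has mean zero and
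$\vp(t)\in\cM_k^\alpha$. Any solution in $C([0,\infty);\cM_k^\alpha)$ has
locally bounded energy by \eqref{identity}, which gives uniqueness. Continuity
will follow from \eqref{lip1} and \eqref{lip2}.

For \eqref{lip2}, let $\psi_\xi(v)=\sin^{2k}(v\cdot\xi/2)$ and $y=r|\xi|$. On
$\{|w|\le r\}$ we have $|D^2\psi_\xi|\lesssim|\xi|^2\min\{1,y^{2k-2}\}$. By
Lemma \ref{taylor}, $|L_\theta\psi_\xi|$ is bounded by constant multiples of
both $s_\theta^2y^{2k}$ and $\min\{1,s_\theta^2y^2\}\le(s_\theta y)^{\alpha_0}$.
Since $\alpha_0<p<2k$,
\[
\int_{\RR^3}\frac{|L\psi_\xi(v,v_*)|}{|\xi|^{3+p}}\,d\xi
\lesssim r^p\int_0^\infty\frac{\min\{y^{2k},y^{\alpha_0}\}}{y^{1+p}}\,dy
\lesssim|v|^p+|v_*|^p .
\]
As $\Delta^k\vp(t,\xi)=\int\psi_\xi\,dF_t$, the weak form \eqref{weak} gives
\eqref{lip2}.

For \eqref{lip1}, note that the mean of $1-\cos(z\cdot\eta)$ over the sphere
$|\eta|=a$ is $1-\sin(a|z|)/(a|z|)\gtrsim\min\{1,a^2|z|^2\}$. Take $z=v-v_*$
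and $a=s_\theta|\xi|$. The first inequality in \eqref{B} then yields
\begin{equation}\label{morimoto}
|B_\theta\vp(\xi)|\lesssim\sup_{|\eta|=a}(1-|\vp(\eta)|^2)
\le2s_\theta^\beta|\xi|^\beta\|1-\vp\|_\beta .
\end{equation}
Hence $\|\partial_t\vp\|_\beta\lesssim\|1-\vp(t)\|_\beta$. Finally, let
$u=1-\vp_n$. Then $\|u(t)\|_\beta$ is locally bounded by \eqref{B} and
$|u|\le2$, and
\[
|\partial_tu+m_nu|\le\int\Av\{|u(\xi^+)|+|u(\xi^-)|\}\,d\mu_n
\le(m_n+\lambda_\beta)\|u\|_\beta|\xi|^\beta .
\]
Applying \eqref{gronwall} and letting $n\to\infty$, we get
$\|1-\vp(t)\|_\beta\le e^{\lambda_\beta t}\|1-\vp_0\|_\beta$. This proves
\eqref{lip1}.
\end{proof}

\section{Proof of Theorem \ref{th-main}}\label{s4}

Let $F_t$ be the unique solution given by Proposition \ref{exist}, and let
$\vp(t)=\hat F_t$.

\medskip\noindent\emph{Step 1: conservation laws and continuity in $P_p$.}
Let $\psi$ be one of $v_j$, $|v|^2$, $\la v\ra^p$. Put
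$\psi_R(v)=\psi(v)\chi(v/R)$, where $\chi\in C_c^\infty$ equals $1$ on the
unit ball. Then $|D^2\psi_R|\lesssim\la v\ra^{p-2}$ uniformly in $R\ge1$, and
$L\psi_R(v,v_*)=L\psi(v,v_*)$ once $R\ge r$. By \eqref{Lp}, \eqref{moment} and
dominated convergence, \eqref{weak} holds for $\psi$. Since
$Lv_j=L|v|^2=0$, momentum and energy are conserved. The choice
$\psi=\la v\ra^p$ shows that
\begin{equation}\label{Mp}
t\mapsto\int\la v\ra^pdF_t\quad\text{is continuous.}
\end{equation}
Lemma \ref{fatou} now gives $F_t\in C([0,\infty);P_p)$.

\medskip
Assume from here on that \eqref{sing} holds and that $F_0$ is not a Dirac
mass. The variance is conserved, so no $F_t$ is a Dirac mass. Write
$\vp^\pm=\vp(t,\xi^\pm)$. Where $\vp\ne0$ and $\xi\ne0$, we have
$\partial_t|\vp|=\operatorname{Re}(\bar\vp\,\partial_t\vp)/|\vp|$, so
\eqref{fourier} gives
\begin{equation}\label{modulus}
\partial_t|\vp|\le\int\Av\{|\vp^+||\vp^-|-|\vp|\}\,d\mu .
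\end{equation}
The integral has a meaning in $(-\infty,\infty]$, because its integrand
dominates the $\mu$-integrable function
$\operatorname{Re}(\bar\vp B_\theta\vp)/|\vp|$. Put
\begin{equation}\label{coercive}
D(t,\xi)=\int\Av\{1-|\vp^-|\}\,d\mu
=\int_{\mathbb S^2}b(\cos\theta)(1-|\vp^-|)\,d\sigma .
\end{equation}

\medskip\noindent\emph{Step 2: $|\vp(t,\xi)|<1$ for $t>0$ and $\xi\ne0$.}
Choose two distinct points $v_1,v_2$ in the support of $F_t$. Since
\[
1-|\vp(t,\eta)|^2=\iint\{1-\cos((v-v_*)\cdot\eta)\}\,dF_t\,dF_t ,
\]
the equality $|\vp(t,\eta)|=1$ forces $(v_1-v_2)\cdot\eta\in2\pi\mathbb Z$.
These planes meet the sphere traced by $\xi^-$ in a set of zero area, so
$D(t,\xi)>0$. If $|\vp(t,\xi)|=1$, then $|\vp(\cdot,\xi)|$ has an interior
maximum at $t$. Then \eqref{modulus} gives $0=\partial_t|\vp|\le-D(t,\xi)$,
which is impossible.

Now fix $0<t_0<T$. By compactness, $1-|\vp(t,\eta)|$ has a positive lower
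bound for $t_0\le t\le T$ and $1\le|\eta|\le2$. For large $|\xi|$, we have
$1\le|\xi^-|\le2$ whenever $3/|\xi|\le\theta\le4/|\xi|$, and these angles have
$\mu$-measure $\gtrsim|\xi|^\nu$ by \eqref{sing}. Hence there are
$\kappa,R>0$ such that
\begin{equation}\label{lower}
D(t,\xi)\ge\kappa|\xi|^\nu\qquad(t_0\le t\le T,\ |\xi|\ge R).
\end{equation}

\medskip\noindent\emph{Step 3: the barrier.}
Choose $c>0$ so small that
\[
cTR^\nu<\log2,\qquad c(1+2T\Lambda)<\kappa ,
\]
and put $w(t,\xi)=2e^{-c(t-t_0)|\xi|^\nu}$. We claim that $|\vp|<w$ on
$[t_0,T]\times\RR^3$, which proves \eqref{gevrey}.

Suppose that this fails in some closed ball centered at the origin, and let
$t$ be the first time at which it fails in that ball. Then $t>t_0$, since
$w(t_0,\cdot)=2$. At time $t$ we have $|\vp|\le w$ in the ball, and at some
point $\xi$ of the ball
\begin{equation}\label{contact}
|\vp|=w,\qquad\partial_t|\vp|\ge\partial_tw=-c|\xi|^\nu w .
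\end{equation}
In particular $w(t,\xi)\le1$, so $|\xi|>R$. The points $\xi^\pm$ lie in the
same ball. Put $x=c(t-t_0)|\xi|^\nu s_\theta^2$. Since $\nu\le2$, we have
$\cos^\nu(\theta/2)\ge1-s_\theta^2$ and $s_\theta^\nu\ge s_\theta^2$, so that
\[
|\vp^+|\le w(t,\xi^+)\le e^xw(t,\xi),\qquad|\vp^-|\le w(t,\xi^-)\le2e^{-x}.
\]
Consequently
\[
\frac{|\vp^+||\vp^-|}{w(t,\xi)}\le|\vp^-|+(e^x-1)|\vp^-|
\le|\vp^-|+2(1-e^{-x})\le|\vp^-|+2x .
\]
Inserting this in \eqref{modulus} and using \eqref{lower}, we find
\[
\frac{\partial_t|\vp|}{w}\le-D(t,\xi)+2\int x\,d\mu
\le(-\kappa+2cT\Lambda)|\xi|^\nu<-c|\xi|^\nu .
\]
This contradicts \eqref{contact}, and the claim follows.

\medskip\noindent\emph{Step 4: continuity of the density.}
The function $\vp$ is continuous, and by \eqref{gevrey} it decays faster than
any power of $|\xi|$, locally uniformly in $t>0$. Fourier inversion,
Plancherel's theorem and dominated convergence show that $F_t$ has a density
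$f(t,v)$, that $f$ is continuous on $(0,\infty)\times\RR^3$, and that
$f\in C((0,\infty);H^N)$ for every $N$.

Finally put $g_t=\la v\ra^pf(t,\cdot)\ge0$ and let $t\to t_1>0$. As in
Scheff\'e's lemma,
\[
\int|g_t-g_{t_1}|\,dv=2\int(g_{t_1}-g_t)_+\,dv+\int(g_t-g_{t_1})\,dv .
\]
The first term tends to zero by dominated convergence, since
$(g_{t_1}-g_t)_+\le g_{t_1}$. The second tends to zero by \eqref{Mp}. Thus
$f\in C((0,\infty);L^1_p)$, and the theorem is proved.\qed

\end{document}
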